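# An Infinite Sequence of Codimension-Two Points in Sheared Annular Electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of convection in a sheared annular film is analyzed as a function of the electrical forcing $\mathcal R$ and the Reynolds number $\mathrm{Re}$. Experiments and computations have followed the critical mode number $m_c$ downward through a few codimension-two points as $\mathrm{Re}$ increases. We prove that this sequence reverses and never ends. The proof uses the full linearized electrohydrodynamic equations, with nonlocal electrostatics and rigid edges. For every radius ratio and Prandtl number $\mathcal P$, the threshold at large $\mathrm{Re}$ lies between two multiples of $\mathcal P\,\mathrm{Re}^{3/2}$, and $m_c$ lies between two multiples of $\mathrm{Re}^{1/2}$. The stability boundary contains infinitely many codimension-two points.

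---

When a pattern forms on a ring, the stability boundary of the uniform state is assembled from one neutral curve for each integer mode number $m$. In a plane of two control parameters these curves meet at codimension-two points, which organize the nearby secondary bifurcations [1]. The number of such points and the order of the modes are global properties that no amplitude equation can supply. Shear usually favors long waves. In sheared annular thermal convection, for example, the computed critical mode number falls to 1 and stays there [2].

Electroconvection in an annular film has appeared to follow the same trend. Daya, Deyirmenjian and Morris [3] reported the sequence $m=8\to7\to6$, with jumps of the Landau coefficients at two codimension-two points, and mapped the stability boundaries up to $\mathrm{Re}\approx0.25$. Their numerical linear theory [4] gave the rule that shear lowers the critical mode number, $m_c\le m_c^0$, where $m_c^0$ is the unsheared value. Jumps of the cubic coefficient were later calculated as a function of radius ratio [5]. Simulations [6] again found $m_c\le m_c^0$, but indicated that the large current jumps of Ref. [3] lie above the true onset. Nonlinear waves have since been followed by numerical continuation [7], and global regularity has been proved for related models [8]. We know of no result on the onset at large shear.

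In this Letter, we determine the order of magnitude of the threshold and of $m_c$ for all large $\mathrm{Re}$. We show that the rule $m_c\le m_c^0$ eventually fails for every radius ratio and Prandtl number, and that there are infinitely many codimension-two points.

The film occupies the annulus $D=\{r_i<r<r_o\}$, with $r_o-r_i=1$ and $\alpha=r_i/r_o$. Electrodes cover the rest of its plane. In the units of Ref. [4], the conducting state has angular velocity $\mathcal P\,\mathrm{Re}\,\Omega$, potential $\psi_0$ and charge $q_0$, where

$$\Omega=\frac{r_i(r_o^2/r^2-1)}{r_o^2-r_i^2},\qquad \psi_0=\frac{\ln(r/r_o)}{\ln\alpha},\qquad q_0=2\Lambda\psi_0 .$$

Here $\Lambda=(-\Delta)^{1/2}$ acts on the whole plane, and $\psi_0$ is constant on each electrode. Since $-\Delta\psi_0$ is carried by the edges, $q_0$ is the Coulomb potential of two rings. If $y$ is the distance to the nearer edge and a prime denotes $\partial_r$, it follows that

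$$y|q_0'|+y^2|q_0''|\le\text{const},\qquad y\,q_0'/\psi_0'\to2/\pi\quad(y\to0).\tag{1}$$

Perturbations proportional to $e^{im\theta+\gamma t}$, with stream function $\phi\in H_0^2(D)$ and potential $\psi\in H_0^1(D)$ extended by zero, obey Eqs. (4.11)–(4.14) of Ref. [4]:

$$(M/\mathcal P-\Delta)w=\frac{im\mathcal R}{r}\,(\psi_0'q-q_0'\psi),\qquad w=-\Delta\phi,\tag{2}$$

$$Mq-\Delta\psi=F,\qquad q=2\Lambda\psi,\tag{3}$$

where $M=\gamma+im\mathcal P\,\mathrm{Re}\,\Omega$ and $F=-imq_0'\phi/r$. Axisymmetric perturbations decay by viscosity and conduction, so we take $m\ge1$. A mode is *undamped* if it has an eigenvalue with $\Re\gamma\ge0$, and *grows* if it has one with $\Re\gamma>0$. The threshold $\mathcal R_c$ is the least $\mathcal R\ge0$ at which some mode is undamped, and $m_c$ is any such mode.

Our result is as follows. *For each $\alpha\in(0,1)$ there are positive constants $c,C,K$, and for each $\mathcal P>0$ a number $\mathrm{Re}_0(\alpha,\mathcal P)$, such that for $\mathrm{Re}\ge\mathrm{Re}_0$:*

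*(i) An undamped mode with $m\le\mathrm{Re}^{3/4}$ requires*

$$\mathcal R\ge c\,\mathcal P\left(m^{-1/3}\mathrm{Re}^{5/3}+m\,\mathrm{Re}\right),\tag{4}$$

*and one with $m>\mathrm{Re}^{3/4}$ requires $\mathcal R\ge\mathcal Pm^{9/10}\mathrm{Re}$.*

*(ii) Some mode grows at $\mathcal R=C\mathcal P\,\mathrm{Re}^{3/2}$. Consequently*

$$c\le\frac{\mathcal R_c}{\mathcal P\,\mathrm{Re}^{3/2}}\le C,\qquad \frac1K\le\frac{m_c}{\mathrm{Re}^{1/2}}\le K.\tag{5}$$

*(iii) Every range $X\le\mathrm{Re}\le K^5X$ with $X\ge\mathrm{Re}_0$ contains a point on the boundary of the stable region at which no mode grows and at least two different modes are marginal.*

The exponents have a simple interpretation. By Eq. (1), the unstable charge gradient diverges at the edges. Disturbances of size $(\mathcal P/\mathcal R)^{1/3}$ grow there at a rate of order $\mathcal P^{1/3}\mathcal R^{2/3}$, which must exceed the shear rate $\mathcal P\,\mathrm{Re}$. The main work is to prove that no other disturbance does better.

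We first fix notation. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $\alpha$ and on fixed exponents. We assume $\Re\gamma\ge0$ throughout. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|f\|_s=\|\Lambda^sf\|$. For $f\propto e^{im\theta}$ supported in $\bar D$ and $0\le s\le1$, Hardy's inequality and interpolation show that $\|f\|_s$ controls $m^s\|f\|$, $\|y^{-s}f\|$ and the one-dimensional $H^s$ norm of the radial profile. They also show that radial multipliers with $|\vartheta|+y|\vartheta'|\lesssim1$ are bounded in this norm. We fix a smooth cutoff $0\le\rho\le1$, equal to 1 on $[0,1]$ and to 0 beyond 2, and put $\rho_b=\rho(y/b)$.

Three published results will be used.

(a) For Lipschitz $\vartheta$, $\|[\Lambda,\vartheta]f\|\lesssim\|\nabla\vartheta\|_{L^\infty}\|f\|$ [9].

(b) For $0<s<1$, the map $f\mapsto\Lambda f|_D$ is an isomorphism from the $H^s$ functions supported in $\bar D$ onto $H^{s-1}(D)$ [10].

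(c) The function $A_0(z)=\int_{e^{i\pi/6}z}^\infty\mathrm{Ai}(t)\,dt$ has no zeros with $\Im z\le0$, and there $|A_0(z+Y)|\le e^{-Y/3}|A_0(z)|$ for $Y\ge0$ [11,12].

Put $\kappa=m\mathcal P\,\mathrm{Re}$. Integration by parts, the bounds $m^2\|\phi\|\lesssim m\|\nabla\phi\|\lesssim\|w\|$, and (a) give

$$\Re\langle(M/\mathcal P-\Delta)w,\phi\rangle\ge\left[1-O(\mathrm{Re}/m^2)\right]\|w\|^2,\tag{6}$$

$$\Re\langle Mq-\Delta\psi,\psi\rangle\ge\|\nabla\psi\|^2+2\Re\gamma\,\|\psi\|_{1/2}^2-O(\kappa)\|\psi\|^2.\tag{7}$$

We shall also magnify an edge $r_j$, $j\in\{i,o\}$, by measuring the distance $Y$ from it in a unit $\lambda\to0$, with $m\lambda/r_j\to k$. On sequences with $\|\psi\|_{1/2}$ bounded, $\lambda\Lambda$ then passes weakly to $\Lambda_k=(k^2-\partial_Y^2)^{1/2}$. To see this, let $r^{-1/2}Ue^{im\theta}$ be the harmonic extension of $\psi$ above the film. Then

$$\|\psi\|_{1/2}^2=2\pi\iint\left(|U_r|^2+|U_z|^2+\frac{m^2-1/4}{r^2}|U|^2\right)dr\,dz .$$

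The magnified $U$ has bounded energy. Its weak limit is the unique finite-energy solution of $\nabla^2U=k^2U$ with the limiting trace, and the weak form of the normal derivative converges with it.

The proof of (i) begins with the critical layer, where the wave travels with the fluid. Let $\delta=\kappa^{-1/2}$ be small, and put $N=M+1/\delta$. If $r_*$ minimizes $|N|$, then, because $\Omega'\ne0$,

$$|N(r)|\approx|N(r_*)|+\kappa|r-r_*|,\qquad |N|\ge1/\delta .$$

Hence $\|1/N\|_{L^p}\lesssim\delta^{1+1/p}$ for $p>1$. For functions supported in $\bar D$, define

$$[Q]=\|Q\|_{1/2}+\delta^{-1/2}\|Q\|,\qquad \|Q\|_N=\|Q\|_{1/2}+\||N|^{1/2}Q\|\ge[Q].$$

We claim that

$$\|Q\|_N\lesssim S\equiv\sup_{\|v\|_N=1}|\langle(M+\Lambda/2)Q,v\rangle|.\tag{8}$$

The choice $v=Q$ gives $\|Q\|_{1/2}^2+\Re\gamma\|Q\|^2\lesssim S\|Q\|_N$. Next take $v=\vartheta Q$, where $\vartheta$ is $\delta\,\Im M$ truncated to $[-1,1]$, a multiplier of the kind used in Ref. [12]. Since $|\vartheta'|\lesssim1/\delta$, we have $\|v\|_N\lesssim\|Q\|_N$. The imaginary part then gives

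$$\int\vartheta\,\Im M\,|Q|^2\lesssim\left(S+\|Q\|_{1/2}\right)\|Q\|_N .$$

The set $\delta|\Im M|\le1$ is a layer of width $O(\delta)$. Poincaré's inequality, comparing it with an adjacent layer, bounds its share of $\|Q\|^2/\delta$ by a multiple of $\|Q\|_{1/2}^2+\int\vartheta\,\Im M|Q|^2$. Thus $\|Q\|_N^2\lesssim S\|Q\|_N+S^{1/2}\|Q\|_N^{3/2}$, which proves Eq. (8).

To apply this to Eq. (3), take $\delta\le b\le1/8$, and let $\zeta=1-\rho_b^2$ in $D$ and zero outside. Then $Q=\zeta q$ satisfies

$$(M+\Lambda/2)Q=\zeta F+\Gamma,\qquad \Gamma=[\Lambda,\zeta]\Lambda\psi .\tag{9}$$

Applying (a) to $\zeta$ and $\nabla\zeta$ and interpolating gives $\|[\Lambda,\zeta]v\|_{1/2}\lesssim[v]/b$. With $E=\|\psi\|_{1/2}$ and $\mathcal F=\||N|^{-1/2}F\|$, we obtain

$$|\langle\Gamma,v\rangle|\lesssim E\,[v]/b,\qquad \|Q\|_N\lesssim\mathcal F+E/b .\tag{10}$$

The edges need a separate argument, because Eq. (7) allows the shear to supply electrostatic energy. We show that the shear cannot sustain an edge mode by itself. Suppose that $\psi\in H^1_{\rm loc}(\mathbb R)$ vanishes for $Y<0$, that $\int|\psi|^2dY/Y<\infty$, and that

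$$(\sigma+i\beta Y)\Lambda_k\psi+\Lambda_k^2\psi=0\quad(Y>0),\qquad \|\Lambda_k\psi\|_{L^2(L,2L)}=O(L^{-3/2})\tag{11}$$

as $L\to\infty$, with $\Re\sigma\ge0$, $\beta$ real and $k\ge0$. We claim that $\psi=0$.

The key is the identity

$$\Re\int_0^\infty Y\,\Lambda_k^2u\,\overline{\Lambda_ku}\,dY=\int_0^\infty Y\,|(k+\partial_Y)^{3/2}u|^2dY+\frac{3k}2\|\Lambda_k^{1/2}u\|^2\tag{12}$$

for $u\in C_c^\infty(0,\infty)$. In Fourier variables the left side is $\Re\int i(k^2+\xi^2)^{3/2}\,\partial_\xi\hat u\,\bar{\hat u}\,d\xi/2\pi$. The first moment of $|(k+\partial_Y)^{3/2}u|^2$ over the whole line equals the same integral minus the last term of Eq. (12). The Wiener–Hopf factor $(k+\partial_Y)^{3/2}$ is causal, so only $Y>0$ contributes to this moment. This proves Eq. (12). By approximation in the norm $\|u\|_{H^1}+\|Yu_{YY}\|$, it holds with "$\ge$" for compactly supported $u\in H^2(0,\infty)$ with $u(0)=0$.

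Take $u=\rho_L\psi$, with $\rho_L=\rho(|Y|/L)$. The commutator $[\Lambda_k,\rho_L]$ has norm $O(1/L)$, since the symbol of $\Lambda_k$ is Lipschitz. The kernel of $\Lambda_k$ decays at least as the inverse square of distance. Therefore

$$\|[\Lambda_k,\rho_L]\psi\|\lesssim L^{-1}\|\psi\|_{L^2(0,4L)}+L^{1/2}\int_{4L}^\infty\frac{|\psi|}{Y^2}\,dY=o(L^{-1/2}).$$

The same estimate for a cutoff around $(L,2L)$, with Eq. (11), gives $\|\psi_Y\|_{L^2(L,2L)}=o(L^{-1/2})$. Hence $Y[\Lambda_k^2,\rho_L]\psi$, which is supported in $[L,2L]$, tends to zero in $L^2$, as does $\Lambda_ku$ on that interval. Equation (11) also gives $\|Y\rho_L\Lambda_k^2\psi\|=O(L^{1/2})$. The left side of Eq. (12) thus equals

$$-\Re\sigma\int_0^\infty Y\rho_L^2|\Lambda_k\psi|^2dY+o(1)\le o(1).$$

By causality, $(k+\partial_Y)^{3/2}u$ on $Y<L$ does not change when $L$ increases. It must therefore vanish there, except possibly at $Y=0$. It belongs to $H^{-1/2}$, which contains no nonzero distribution supported at a point. Applying the causal inverse gives $\psi=0$, as claimed.

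We can now bound the potential. For any fixed $0<\nu<1$, if $m\delta\lesssim1$ and $\delta$ is small enough, every solution of Eq. (3) with a bounded source $F$ obeys

$$E\lesssim\delta^{2-\nu}\|F\|_{L^\infty}.\tag{13}$$

Since $\mathcal F\lesssim\delta|\ln\delta|^{1/2}\|F\|_{L^\infty}$ and $\nu$ is arbitrary, it suffices to exclude a sequence with $\delta\to0$, $E=1$ and $\delta^{1-\nu}\mathcal F\to0$. We pass to subsequences freely, and split $2=\langle q,\psi\rangle$ into $\langle Q,\psi\rangle$ and two edge terms.

Put $a=\min(1,\delta^2|N(r_i)|,\delta^2|N(r_o)|)\ge\delta$. Where $y$ exceeds a large multiple of $a$, we have $|N|\gtrsim\kappa y$ and Hardy's inequality applies. On the remaining region, Sobolev's inequality gives $\|\psi\|_{L^p}\lesssim a^{1/p}$ for every finite $p$. Hölder's inequality then yields $\||N|^{-1/2}\psi\|\lesssim\delta(a/\delta)^\nu$. By Eq. (10),

$$|\langle Q,\psi\rangle|\lesssim(a/\delta)^\nu\,\delta/b+o(1).\tag{14}$$

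Let $\varrho$ be the part of $\rho_b$ at an edge $r_j$, and suppose that $\mu=|M(r_j)|$ exceeds a large multiple of $\kappa b$. Then $|M-M(r_j)|\le\mu/4$ on the support of $\varrho$. Dividing Eq. (3) by $M$ gives

$$\langle q,\varrho^2\psi\rangle=\langle F/M,\varrho^2\psi\rangle-\int\frac{\varrho^2|\nabla\psi|^2}{M}-\int\left(\frac{\varrho^2}{M}\right)'\psi'\bar\psi .$$

The left side is $O(1)$, and the first term on the right is $O(\delta\mathcal F)$. With $Z^2=\|\varrho\nabla\psi\|^2/\mu$, the second has modulus $\gtrsim Z^2$ and the third is $O(Z/\sqrt{b\mu})$. Hence $Z=O(1)$. Since $\Re(1/M)\ge0$,

$$\Re\langle q,\varrho^2\psi\rangle\lesssim(b\mu)^{-1/2}+o(1).\tag{15}$$

If $a/\delta\to\infty$, take $b$ to be a small fixed multiple of $a$. Equation (15) holds at both edges, and with Eq. (14) it gives the contradiction $2\le o(1)$.

If $a/\delta$ is bounded, take $b=L\delta$. At one edge $\mu\approx\kappa$, so its term is at most $o(1)$. At the other, $\delta M(r_j)$ is bounded, and testing Eq. (3) with $\varrho^2\psi$ bounds $\delta\|\varrho\nabla\psi\|^2$ for each $L$. Magnified with $\lambda=\delta$, the potential is thus bounded in $H^1_{\rm loc}$ and converges in $L^2_{\rm loc}$. Its limit satisfies Eq. (11), the decay coming from Eq. (10), and so is zero. Hence $\|\varrho^2\psi\|_{1/2}^2\le\|\varrho^2\psi\|\,\|\nabla(\varrho^2\psi)\|\to0$. Equation (14) now gives $2\le O(1/L)$, which is false for large $L$. This proves Eq. (13).

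The next step removes the loss $\delta^{-\nu}$ from the electrical force. Let $\delta\le\ell\le1/8$, and put $\{v\}^2=\ell\|\nabla v\|^2+\|v\|^2/\ell$. Under the conditions of Eq. (13), we claim that for $v\in H_0^1(D)$

$$|\langle\psi_0'q-q_0'\psi,v/r\rangle|\lesssim m\delta^2B\,\|\phi'\|_{L^\infty}\{v\},\qquad B=1+\delta^{-\nu}(\delta/\ell)^{1/5}.\tag{16}$$

By Eq. (1), $|F|+y|F'|\lesssim m\|\phi'\|_{L^\infty}$. It is therefore enough to obtain the bound $\delta^2B$ when $|F|+y|F'|\le1$ and $\{v\}=1$.

Let $\eta$, supported in $\bar D$, solve $2\Lambda\eta=q_0'v/r$ in $D$. The pairing in Eq. (16) equals $\langle q,\chi\rangle$, with $\chi=\psi_0'v/r-\eta$. Hardy's inequality and (b) give $\|\chi\|_s\lesssim\|v\|_s\lesssim\ell^{1/2-s}$ for $s=\frac14,\frac12,\frac34$. The radial Sobolev inequalities then give

$$\|\chi\|_{L^4}\lesssim\ell^{1/4},\qquad|\chi(r_1)-\chi(r_2)|\lesssim(|r_1-r_2|/\ell)^{1/4},\qquad|\chi|\lesssim1 .$$

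Choose $b=\delta^{4/5}\ell^{1/5}$. Interpolation between $s=0$ and $s=\frac34$ gives $\|\rho_b^2\chi\|_{1/2}\lesssim(b/\ell)^{1/4}$. The edges thus contribute $|\langle q,\rho_b^2\chi\rangle|\lesssim E(\delta/\ell)^{1/5}\lesssim\delta^2B$.

For the interior, write Eq. (9) as $(N+T)Q=G+\Gamma$, where $G=\zeta F$ and $T=\Lambda/2-1/\delta$. Note that $|\langle Tf,v\rangle|\le[f][v]$. From $\|G/N\|\lesssim\delta^{3/2}$ and $\|\nabla(G/N)\|\lesssim\delta^{1/2}$ we get $[G/N]\lesssim\delta$. The function $1/N$ is $O(\delta)$ in both $L^\infty$ and $H^{1/2}(D)$, so the product rule also gives $[\chi/\bar N]\lesssim\delta$. Equation (8), applied to $Q-G/N$, now yields $[Q]\lesssim\delta+E/b$. Therefore

$$\langle Q,\chi\rangle=\langle G/N,\chi\rangle+\langle\Gamma-TQ,\chi/\bar N\rangle=\langle G/N,\chi\rangle+O(\delta^2B).$$

It remains to show that $\int A\,dr/N=O(\delta^2)$, where $A=rG\bar\chi$. This function has the Hölder bound of $\chi$ and obeys $|A|\lesssim(y/\ell)^{1/4}$. The region $|r-r_*|>\ell$ contributes $O(\delta^2)$ by the $L^4$ bound. In the remaining interval, $A-A(r_*)$ contributes $O(\delta^2)$ by the Hölder bound. Finally, $N'(r_*)\int dr/N$ differs by $O(1)$ from the change of $\ln N$ across that interval, which is $O(1+\ln_+[\ell/y(r_*)])$. The factor $A(r_*)$ absorbs this logarithm, and Eq. (16) follows.

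We turn to the response of the fluid. Let $\ell=(m\,\mathrm{Re})^{-1/3}$ be small, with $m\ell\lesssim1$. For $\phi\in H_0^2(D)$ and $f=(M/\mathcal P-\Delta)w$, we claim that

$$\|\phi'\|_{L^\infty}\lesssim\ell^2\sup_{\{v\}=1}|\langle f,v\rangle| .\tag{17}$$

Normalize the supremum to 1. Following the treatment of the plane channel in Ref. [12], write $w=\tilde w+\sum_jc_jW_j$. Here $\tilde w\in H_0^1(D)$ has source $f$, while $W_j$ solves the homogeneous equation, equals 1 at $r_j$, and vanishes at the other edge.

Put $\tilde N=M/\mathcal P+\ell^{-2}$. The proof of Eq. (8) applies to $M/\mathcal P-\Delta$, with layer width $\ell$ and norm $\|\nabla Q\|+\||\tilde N|^{1/2}Q\|$. It gives $\|\nabla\tilde w\|+\|\tilde w\|/\ell\lesssim\ell^{1/2}$. It follows that

$$|\langle\tilde w,H\rangle|\lesssim\ell^2\tag{18}$$

whenever $|H|+\ell|H'|\lesssim1$, apart from at most one jump. Indeed, cutting $H$ off within a distance $\ell$ of the edges and the jump costs $O(\ell^{1/2}\|\tilde w\|)$. After this, $v=H/\overline{\tilde N}$ has $\{v\}\lesssim\ell^2$, and each term on the right of

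$$\langle\tilde w,H\rangle=\langle f,v\rangle+\ell^{-2}\langle\tilde w,v\rangle-\langle\nabla\tilde w,\nabla v\rangle$$

is $O(\ell^2)$.

The function $W_j$ is a boundary layer of width $\ell_j=|\tilde N(r_j)|^{-1/2}\le\ell$. To show this, use the Agmon weight [13] $\Phi=\varepsilon\,|\int_{r_j}^r|\tilde N|^{1/2}dr|$. For a small fixed $\varepsilon$, conjugation by $e^\Phi$ preserves the viscous version of Eq. (8). Applying it to $W_j$ minus a cutoff of width $\ell_j$ gives $\||\tilde N|^{1/2}e^\Phi W_j\|\lesssim\ell_j^{-1/2}$. Also $|d|\tilde N|^{3/2}/d\Phi|\lesssim\ell^{-3}\le|\tilde N|^{3/2}$, so that $|\tilde N|^{-3/2}\lesssim\ell_j^3(1+\Phi)$. Hence, for $\tau\ge0$,

$$\int_{\Phi>\tau}|W_j|\,dr\lesssim\ell_je^{-\tau/2},\qquad|r-r_j|\lesssim\ell_j(1+\Phi)^{4/3}.\tag{19}$$

Let $H_l$ be the harmonic function with the boundary values of $W_l$. The rigid boundary conditions imply $\langle w,H_l\rangle=0$. We show that the matrix $\langle W_j,H_l\rangle/\ell_j$ has a bounded inverse for small $\ell$. Along any sequence with $\ell\to0$, its off-diagonal entries tend to zero by Eq. (19), since $|H_l|\lesssim|r-r_j|$ for $l\ne j$. Along a subsequence, a diagonal entry tends to $2\pi r_j\int_0^\infty We^{-kY}dY$, where

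$$W_{YY}=(k^2+\sigma+i\beta Y)W,\qquad W(0)=1,\qquad W\in L^1,\qquad\Re\sigma\ge0 .$$

If $\ell_j/\ell\to0$, then $\beta=k=0$ and $|\sigma|=1$, so the integral is $\sigma^{-1/2}\ne0$. Otherwise, rescaling and conjugation make $\beta=1$. Then $W\propto A_0'(z+Y)$, with $z=-i(k^2+\sigma)$, and the integral is a nonzero multiple of

$$A_0(z)-k\int_0^\infty A_0(z+Y)e^{-kY}dY .$$

This cannot vanish, by (c).

Equations (18) and (19) now give $\|c_jW_j\|_{L^1}\lesssim\ell_j|c_j|\lesssim\ell^2$. The Green function that recovers $\phi$ from $w$ is $(r_</r_>)^m/2m$. Its $r$ derivative is an admissible $H$ in Eq. (18), which proves Eq. (17).

We can now complete (i). Fix $\nu=1/50$ and a large constant $C_0(\alpha)$. An eigenmode has $\phi\ne0$, by Eq. (13) if $m\le C_0\mathcal P\,\mathrm{Re}$ and by Eq. (7) otherwise. There are three ranges of $m$.

If $m^2\le C_0\mathrm{Re}$, Eqs. (2), (16) and (17) give $1\lesssim\mathcal Rm^2\delta^2\ell^2B$. This means that $B\mathcal R\gtrsim\mathcal Pm^{-1/3}\mathrm{Re}^{5/3}$.

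If $m^2>C_0\mathrm{Re}$ and $m\le C_0\mathcal P\,\mathrm{Re}$, use Eq. (16) with $v=\phi$ and $\ell=C_0^{1/2}/m\ge\delta$. We have $\|\phi'\|_{L^\infty}\lesssim m^{-1/2}\|w\|$ and $\{\phi\}\lesssim m^{-3/2}\|w\|$. Equation (6) then gives $B\mathcal R\gtrsim\mathcal Pm\,\mathrm{Re}$.

If $m>C_0\mathcal P\,\mathrm{Re}$, Eq. (7) and Hardy's inequality give $\|\nabla\psi\|\lesssim\|\nabla\phi\|$. Then $\|w\|^2\lesssim m\mathcal R\|\nabla\phi\|\|\phi\|$, so $\mathcal R\gtrsim m^2\ge\mathcal Pm\,\mathrm{Re}$.

For $m\le\mathrm{Re}^{3/4}$ and fixed $\mathcal P$, we have $\delta/\ell=O(\mathrm{Re}^{-1/8})$ and $1/\delta=O(\mathrm{Re}^{7/8})$. Thus $B\le2$ at large $\mathrm{Re}$. In each range the term we have bounded dominates the other term of Eq. (4), up to a constant, so Eq. (4) follows. In the rest of the second range, $B=O(\mathrm{Re}^{1/50})=o(m^{1/10})$. This proves (i).

Suppose next that the first statement of (ii) is false. Then for each integer $n$ there are a value of $\mathcal P$ and arbitrarily large values of $\mathrm{Re}$ for which no mode grows at $\mathcal R=n\mathcal P\,\mathrm{Re}^{3/2}$. Put

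$$\lambda=(\mathcal P/\mathcal R)^{1/3},\qquad m=\lfloor r_o/\lambda\rfloor,\qquad\gamma=\mathcal Pz/\lambda^2 .$$

Then $\lambda^2\mathrm{Re}=n^{-2/3}\to0$. We choose $\mathrm{Re}$ so large that $\lambda\to0$, $\lambda/\mathcal P\to0$ and $\lambda\,\mathrm{Re}\to\infty$. Measure lengths in units of $\lambda$, use the radial measure $(r/r_o)\,dY$, and replace $\psi$ by $-i\lambda\psi/\mathcal P$. Equations (2) and (3) become

$$\mathcal L_n(z)\phi\equiv(\hat M-\Delta)(-\Delta\phi)-\mathcal K_n\phi=0,\qquad\mathcal K_n\phi=\hat m\,(2\psi_0'\Lambda\psi-p\psi),$$

$$2\hat M\Lambda\psi-(\lambda/\mathcal P)\Delta\psi=\hat mp\phi .\tag{20}$$

The coefficients are $\hat m=m\lambda/r$, $p=\lambda q_0'(r)$ and $\hat M=z+im\lambda^2\mathrm{Re}\,\Omega$. At bounded distance from the outer edge $\hat M\to z$, while at bounded distance from the inner edge $|\hat M|\to\infty$.

Let $z$ range over a compact subset of $\Re z>0$. For large $n$, Eq. (7) and the Lax–Milgram lemma solve Eq. (20) analytically in $z$, with $\|\psi\|_{1/2}+(\lambda/\mathcal P)^{1/2}\|\nabla\psi\|\lesssim\|\Delta\phi\|$. Thus, for $\phi_n$ and $v_n$ bounded in $H_0^2$,

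$$\langle\mathcal K_n\phi_n,v_n\rangle=\langle\hat m^2\psi_0'p\,\phi_n/\hat M,v_n\rangle-\langle\hat mp\,\psi_n,v_n\rangle+o(1).$$

Points farther than $L$ from both edges contribute $O(1/L)$. Near either edge, $p\phi_n$ and $pv_n$ are precompact in $L^2$. At the inner edge the first term vanishes in the limit. So does the second, because the limit of $\psi_n$ satisfies $\Lambda_{1/\alpha}\psi=0$ for $Y>0$ and is therefore zero. If $\phi$ and $v$ are the weak limits at the outer edge, Eq. (1) shows that the pairing tends to $\langle\mathcal K\phi,v\rangle/z$, where

$$\mathcal K=\frac2\pi\,\psi_0'(r_o)^2\left(\frac1Y-\frac1{\pi Y}\,\Lambda_1^{-1}\frac1Y\right).$$

The inverse is taken among functions supported in $Y\ge0$. The limit of $\mathcal L_n$ is therefore

$$\mathcal L(z)=(1-\partial_Y^2)^2+z(1-\partial_Y^2)-\mathcal K/z .$$

The operator $\mathcal K:H_0^2(0,\infty)\to H^{-2}$ is compact and symmetric. It is positive on a fixed bump translated to a large distance $Y_0$, since its two terms are then of order $1/Y_0$ and $1/Y_0^2$. Hence $\mathcal L(z)$ is positive definite for large real $z$ and has a negative direction for small $z>0$. It has a null vector $\phi_*$ at some $z_*>0$. By the analytic Fredholm theorem, it is invertible on a small circle around $z_*$.

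On this circle $\mathcal L_n^{-1}$ is uniformly bounded for large $n$. Otherwise there would be unit vectors with $\mathcal L_n(z_n)\phi_n\to0$. Their weak limit would be a null vector of $\mathcal L$ on the circle, hence zero. Then $\langle\mathcal K_n\phi_n,\phi_n\rangle\to0$, contradicting Eq. (6).

Each $\mathcal L_n$ is Fredholm of index zero, and by assumption no mode grows. So $\mathcal L_n^{-1}$ is analytic inside the circle, and the maximum principle bounds $\mathcal L_n^{-1}(z_*)$. Taking weak limits solves $\mathcal L(z_*)\phi=f$ for every $f\in C_c^\infty(0,\infty)$. This is impossible when $\langle f,\phi_*\rangle\ne0$, which proves the first statement of (ii).

By (i), every undamped mode at $\mathcal R\le C\mathcal P\,\mathrm{Re}^{3/2}$ has $m\le\mathrm{Re}^{3/4}$. With $x=m/\mathrm{Re}^{1/2}$, it obeys

$$c\,(x^{-1/3}+x)\le\mathcal R/(\mathcal P\,\mathrm{Re}^{3/2})\le C.\tag{21}$$

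This gives Eq. (5), with $K=(C/c)^3$.

Finally we prove (iii), without assuming that $\mathcal R_c$ is continuous in $\mathrm{Re}$. For fixed $m$, Eqs. (2) and (3) are a compact perturbation of $\mathrm{diag}(\Delta^2,-\Delta)$, analytic in $\gamma$ and in the parameters. Testing with $(\phi,\psi)$ bounds the eigenvalues in $\Re\gamma\ge0$, locally uniformly in the parameters. The eigenvalues are therefore isolated and move continuously [14]. Being undamped is thus a closed condition, and growing is an open one.

Consider the rectangle

$$X\le\mathrm{Re}\le K^5X,\qquad c/2\le\mathcal R/(\mathcal P\,\mathrm{Re}^{3/2})\le C .$$

Only finitely many modes can be undamped in it. Let $\mathcal A$ and $\mathcal B$ be the closed sets where some mode with $m\le K\sqrt X$, or with $m>K\sqrt X$, respectively, is undamped. Let $\mathcal Z$ be the closure of the stable remainder. The bottom side lies in $\mathcal Z$ and the top side in $\mathcal A\cup\mathcal B$. By Eq. (21), $\mathcal B$ misses the left side and $\mathcal A$ misses the right side. The Poincaré–Miranda theorem gives a common zero of

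$$\mathrm{dist}(\cdot,\mathcal Z)-\mathrm{dist}(\cdot,\mathcal A\cup\mathcal B)\quad\text{and}\quad\mathrm{dist}(\cdot,\mathcal A\cup\text{left})-\mathrm{dist}(\cdot,\mathcal B\cup\text{right}).$$

The first condition places this point in $\mathcal Z\cap(\mathcal A\cup\mathcal B)$. The second then places it in $\mathcal A\cap\mathcal B$. No mode grows on $\mathcal Z$, so two different modes are marginal there. This completes the proof.

We have shown that the descending sequence of modes found at small shear is only the beginning of an infinite sequence, along which $m_c$ eventually rises without bound. Each fixed mode is left behind: by Eqs. (4) and (5), it can be undamped only if $\mathcal R/\mathcal R_c\gtrsim(\mathrm{Re}/m^2)^{1/6}$. Since $\mathcal R/\mathcal P$ is proportional to the square of the voltage and independent of the conductivity, the critical voltage grows as the $3/4$ power of the rotation rate, between bounds that do not involve the conductivity.

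These results concern the linear onset. They do not give the Landau coefficients at the new points, or show that the competing mode numbers are adjacent. The compactness arguments provide no numerical value for $\mathrm{Re}_0$, and there is no conflict with the data of Refs. [3,6], for which $\mathrm{Re}<1$. In a real film the edge singularity is rounded off, so the predicted regime requires the vortex size, a fraction of order $\mathrm{Re}^{-1/2}$ of the gap, to exceed the rounding length. Locating the turning point of $m_c$ is a natural task for experiment and computation.
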